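# Ferns of arbitrary level and the compactification of Drinfeld moduli schemes

Claude

*Autonomous unpublished manuscript*

## Summary

Puttick compactified the moduli space of Drinfeld $\mathbb F_q[t]$-modules of level $t$ by a moduli space of ferns, which are stable marked curves of genus $0$ with a group action. We extend this theorem to every level $N$ and every rank. We define ferns of level $N$ by explicit conditions over arbitrary schemes, and prove that they have a projective fine moduli scheme. It is normal, toroidal and a local complete intersection. The theorem also holds over the place $\infty$ and, if $N$ is not a prime power, over the primes dividing $N$.

We determine exactly when this scheme is smooth over $\mathbb F_q[t,1/N]$. We also show that in rank at least $3$ no other coefficient ring admits a normal compactification by ferns.

## 0. Introduction

### 0.1. Drinfeld modules and $V$-ferns

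Let $A=\mathbb F_q[t]$, let $N\in A$ be monic of degree $k\ge1$, and put $V=(A/N)^r$ with $r\ge1$. Let $M^r_N$ be the moduli scheme over $A[1/N]$ of Drinfeld modules of rank $r$ with level $N$ structure.

A Drinfeld module, completed by a point at infinity and marked by its $N$-torsion, is a stable curve of genus $0$ with an action of $V\rtimes\mathbb F_q^\times$. The notion of a *$V$-fern*, due to Pink, describes degenerations of such curves. Puttick [Pu] proved that $V$-ferns are classified by the smooth projective variety $B_V$ of Pink and Schieder [PS]. For $N=t$ this compactifies $M^r_N$, and Puttick asks for a generalization to other levels and coefficient rings.

Put
$$\mathbb P_N=\begin{cases}\mathbb P^1_{\mathbb F_q}&\text{if $N$ has at least two distinct prime factors,}\\ \operatorname{Spec}A[1/N]\cup\{\infty\}&\text{if $N$ is a prime power.}\end{cases}$$
This is the usual base for Drinfeld's fine moduli scheme, with $\infty$ added. Let
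$$B^r_N\subset B_V\times\mathbb P_N$$
be the reduced closure of the image of $M^r_N$. Its codimension is $(k-1)r$. The problem is to describe its points with values in an arbitrary scheme, and to find its singularities.

### 0.2. Earlier work

Pink [Pi1] announced a modular compactification built from torsion points, without proofs. Fukaya, Kato and Sharifi [FKS], following ideas of Pink and Fujiwara, constructed toroidal compactifications over $\mathbb P_N\smallsetminus\{\infty\}$, including regular ones. These represent functors on log schemes. Their log Drinfeld modules are by definition local pullbacks of generically non-degenerate families over log regular bases [FKS, 1.2.8], so smoothability is part of the definition. Their models have no fibre over $\infty$, and the fibres over divisors of $N$ are not part of the toroidal boundary.

For elliptic curves, Temkin [Te] studies the closure of $Y(N)$ in a moduli space of stable marked curves, and describes it for prime level. Our condition (F3) is analogous to his condition on multiplication by $p$. Yoshida [Yo] obtained a normal crossings model of the Lubin–Tate space of prime level by blowing up loci where torsion points collide.

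### 0.3. Main theorem and outline of the proof

The components of a fern that join $0$ to $\infty$ form a chain, which we call its *stem*. A *fern of level $N$* is a $V$-fern with two sections of a line bundle on its stem. They play the roles of $\varphi_t(z)$ and $z$, and must be compatible with multiplication by $t$ on the marked points (Definition 2.1). The definition uses neither log structures nor a smoothability condition.

**Main Theorem** (see Theorem 6.2). *The scheme $B^r_N$ represents the functor of ferns of rank $r$ and level $N$ on the category of all $\mathbb P_N$-schemes. It is projective and flat over $\mathbb P_N$, normal, and a local complete intersection, and its fibre over $\infty$ is reduced. The morphism $M^r_N\to B^r_N$ is a toroidal open embedding over $\mathbb F_q$.*

For $N=t$ we have $B^r_N=B_V\times\mathbb P_N$, and the statement about representability is Puttick's theorem over this base. We use that theorem as an input. The proof has three steps.

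**Step 1: Ferns over a field.** Multiplication by $t$ induces a nilpotent operator on a graded space attached to the fern. Counting zeros on the stem shows that all its Jordan blocks have size $k$.

**Step 2: Local structure.** A Jordan basis selects a subset of the equations of the moduli problem. These cut out a scheme that is smooth over an explicit toric complete intersection. Its generic point is a Drinfeld module, which forces the remaining equations.

**Step 3: Degenerations.** A Newton polygon argument shows that every limit of Drinfeld modules is a fern of level $N$.

### 0.4. Smoothness and other coefficient rings

The most direct generalization of Puttick's theorem would be a smooth compactification by ferns for every level and every coefficient ring. This fails in two ways.

- The scheme $B^r_N$ is smooth over $A[1/N]$ if and only if $k=1$, or $r\le2$, or $(q,k,r)=(2,2,3)$ (Theorem 7.1).
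- For a coefficient ring other than $\mathbb F_q[t]$, any level and any $r\ge3$, no normal compactification is a closed subscheme of the space of $V$-ferns (Theorem 8.1).

Over $A[1/N]$, the scheme $B^r_N$ is the coarsest compactification of [FKS] (Proposition 7.2). That scheme therefore acquires an intrinsic moduli interpretation. We do not treat the fibre at $\mathfrak p$ when $N$ is a power of $\mathfrak p$.

## Outline

**Sections 1 and 2** introduce stems and ferns of level $N$. **Section 3** describes such ferns over a field. **Sections 4 and 5** give local equations and solve them. **Section 6** proves the Main Theorem. **Sections 7 and 8** prove the statements of 0.4.

## Notation and conventions

Schemes and products are over $\mathbb F_q$. For a $\mathbb P_N$-scheme $S$ we write $\theta\in\mathbb P^1(S)$ for the image of $t$. Primes $\mathfrak p$ of $A$ are monic irreducible polynomials, and $V[a]$ is the $a$-torsion of $V$. We put $x_+=\max(x,0)$.

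A *Drinfeld level $N$ structure* on a Drinfeld module $\varphi$ of rank $d$ is an $A$-linear map $\lambda$ from $(A/N)^d$ to its sections such that, for each prime $\mathfrak p\mid N$, the divisor of $\varphi_{\mathfrak p}$ is the sum of the $\lambda(v)$ with $\mathfrak pv=0$.

## 1. Ferns and their stems

### 1.1. Frames

Let $C$ be a $V$-fern over $S$, and let $U\ne0$ be an $\mathbb F_q$-subspace of $V$. Contract $C$ with respect to $U\cup\{\infty\}$, and then to the $\infty$-component. The result is a $\mathbb P^1$-bundle $\overline L_U$. Removing $\infty$ leaves a line bundle $L_U$ with a fibrewise non-zero linear map $\lambda_U:U\to L_U(S)$. We put $L_0=0$.

**Theorem 1.1** ([Pu, Theorem 7.1 and §7.2], [PS, §10]). *Up to isomorphism, $V$-ferns over $S$ correspond bijectively to families $(L_U,\lambda_U)$ of line bundles with fibrewise non-zero linear maps such that for $U\subset U'$ there is a homomorphism $\iota:L_U\to L_{U'}$ with $\iota\lambda_U=\lambda_{U'}|_U$. These families are classified by $B_V\subset\prod_U\operatorname{Proj}\operatorname{Sym}U$. Smooth ferns form the open subscheme $\Omega_V$ on which $\lambda_V$ is fibrewise injective.*

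Each $s\in S$ has an associated flag $0=V_0\subsetneq\dots\subsetneq V_m=V$, in which $V_{i-1}$ is the kernel of $\lambda_{V_i}$ at $s$. Put $\operatorname{gr}_i=V_i/V_{i-1}$. The *tier* $\ell(\cdot)$ of a vector or subspace is the least $i$ such that $V_i$ contains it. Near $s$, the map $L_U\to L_{V_{\ell(U)}}$ is an isomorphism.

A *frame* at $s$ is a trivialization of all $L_{V_i}$ near $s$. In a frame, $L_{V_i}\to L_{V_{i+1}}$ is multiplication by a function $T_i$ vanishing at $s$. Write $T_{ij}=T_i\cdots T_{j-1}$ and $\lambda_i=\lambda_{V_i}$. Then
$$\lambda_j|_{V_i}=T_{ij}\lambda_i\quad(i\le j),\qquad \lambda_i(v)\text{ is a unit if }\ell(v)=i.\tag{1.1}$$
Conversely, over a local ring, elements $T_i$ of the maximal ideal and linear maps $\lambda_i$ satisfying (1.1) define a fern with a frame.

### 1.2. The stem

The *stem* $P\subset\prod_U\overline L_U$ is defined by the homogeneous forms of the equations $z_{U'}=\iota z_U$ for $U\subset U'$. In a frame it is the subscheme of $(\mathbb P^1_S)^m$ given by
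$$X_jY_i=T_{ij}X_iY_j\qquad(i<j).$$
Put $z_i=X_i/Y_i$. Then $P$ is covered by two affine lines with coordinates $z_1$ and $z_m^{-1}$, and by the curves $z_i^{-1}\cdot z_{i+1}=T_i$. So it is flat and proper over $S$.

The fibre $P_s$ is a chain of $m$ lines, and the contractions identify it with the chain from $0$ to $\infty$ in $C_s$. The group $\mathbb G_m$ acts on $P$ by scaling all coordinates, and each $L_U\smallsetminus0$ is an invariant open subscheme. There are sections $0$ and $\infty$. Each $v\ne0$ gives a section of $L_{\mathbb F_qv}\smallsetminus0\subset P$.

### 1.3. Line bundles on the stem

Let $\mathcal M$ be a line bundle on $P$ of non-negative degree on all components of all fibres. Let $e_i$ be its total degree on the first $i$ components of $P_s$, with $e_0=0$. Since $P_s$ has genus $0$, cohomology and base change give, near $s$, an isomorphism
$$\mathcal M\cong\mathcal O(e_\bullet):=\bigotimes_i\operatorname{pr}_i^*\mathcal O(e_i-e_{i-1}).$$
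It is unique up to a unit on $S$. The sections
$$\epsilon_a=\prod_iX_i^{a_i}Y_i^{e_i-e_{i-1}-a_i},\qquad a_i=\min(a,e_i)-\min(a,e_{i-1}),\qquad 0\le a\le e_m,$$
form a basis of the direct image near $s$, because they do so on $P_s$ and $H^1(P_s,\mathcal M)=0$. At the $i$-th node, and at $\infty$ for $i=m$, only $\epsilon_{e_i}$ is non-zero.

The bundle $\mathcal M$ has a unique $\mathbb G_m$-linearization that is trivial along $0$, and $\epsilon_a$ has weight $a$. We call a section *additive* if its weights are powers of $q$, and *linear* if its only weight is $1$.

On $L_U\smallsetminus0$ the bundle $\mathcal M$ descends to a line bundle $L^{\mathcal M}_U$ on $S$. A section $\sigma=\sum c_a\epsilon_a$ thus gives a polynomial map $\sigma_U:L_U\to L_U^{\mathcal M}$. To compute $\sigma_i=\sigma_{V_i}$, substitute $(X_j,Y_j)=(z,T_{ji})$ for $j\le i$ and $(T_{ij}z,1)$ for $j\ge i$. This gives
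$$\sigma_i(z)=\sum_ac_a\mu_{ia}z^a,\qquad \mu_{ia}=\prod_{l<i}T_l^{(e_l-a)_+}\prod_{l\ge i}T_l^{(a-e_l)_+}.\tag{1.2}$$
We have $\mu_{ia}=1$ if $e_{i-1}\le a\le e_i$, and otherwise $\mu_{ia}$ vanishes at $s$. Also
$$\mu_{i+1,a}T_i^a=T_i^{e_i}\mu_{ia}\ \text{ as formal monomials,}\qquad\text{so}\qquad\sigma_{i+1}(T_iz)=T_i^{e_i}\sigma_i(z).\tag{1.3}$$

For a subspace $H\subset V$, let $\eta^H$ be the canonical section of the line bundle $\mathcal O_P(\sum_{w\in H}w)$. Then $e_i=|H\cap V_i|$ for $i\ge1$, and
$$\eta^H_i(z)=\prod_{w\in H\cap V_i}\bigl(z-\lambda_i(w)\bigr)\prod_{w\in H\smallsetminus V_i}\bigl(T_{i,\ell(w)}z-\lambda_{\ell(w)}(w)\bigr).\tag{1.4}$$

## 2. Ferns of level $N$: definition and properties

### 2.1. Definition

Let $C$ be a $V$-fern over a $\mathbb P_N$-scheme $S$. Consider a line bundle $\mathcal M$ as in 1.3 of total degree $q^r$, with an additive section $f$ and a linear section $\beta$. We impose three conditions.

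**(F1)** The sections $f$ and $\beta$ have no common zero at $\infty$ or at a node of a fibre. The weight one part $f^{(1)}$ of $f$ and the section $\beta$ do not both vanish on any fibre, and $(f^{(1)}:\beta)=\theta$.

**(F2)** For every $U\ne0$ there is a homomorphism $\alpha_U:L_{U+tU}\to L_U^{\mathcal M}$ such that for all $u\in U$,
$$\alpha_U(\lambda_{U+tU}(u))=\beta_U(\lambda_U(u)),\qquad\alpha_U(\lambda_{U+tU}(tu))=f_U(\lambda_U(u)).$$

Before stating the third condition we write (F1) in a frame at $s$. It forces $e_i=q^{d_i}$ with $0\le d_1\le\dots\le d_m=r$. Put $d_0=0$. There is a unique isomorphism $\mathcal M\cong\mathcal O(e_\bullet)$ for which
$$f=\sum_{j=0}^rg_j\epsilon_{q^j},\qquad\beta=\beta_1\epsilon_1,\qquad(g_0,\beta_1)=\begin{cases}(\theta,1)&\text{if }\theta(s)\ne\infty,\\(1,1/\theta)&\text{if }\theta(s)=\infty.\end{cases}\tag{2.1}$$
For such sections, (F1) holds near $s$ exactly when $g_{d_i}$ is a unit for all $d_i>0$. The map $\beta_{V_i}$ is multiplication by
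$$\beta_i=\beta_1\prod_{l<i}T_l^{q^{d_l}-1}.$$

If $\theta(s)=\infty$, put $c=0$. Otherwise let $c$ be the least index with $d_c>0$. Then $\beta_i=1$ for $1\le i\le c$, and $\beta_i(s)=0$ for $i>c$.

If $c>0$, the line bundle $E=L_{V_c}$ has the additive endomorphism $\varphi_t=\beta_{V_c}^{-1}f_{V_c}$. At a nearby point the same recipe gives $L_{V_{c'}}$ for some $c'\ge c$ with $T_{cc'}$ invertible. So these pairs glue to a generalized Drinfeld module $(E,\varphi)$ over $\{\theta\ne\infty\}$, which we call the *core*.

**(F3)** For each prime $\mathfrak p\mid N$, let $\eta=\eta^{V[\mathfrak p]}$, with line bundle $\mathcal N$. In a neighbourhood of $\{\mathfrak p(\theta)=0\}$:

1. the map $\eta_E$ is the composite of $\varphi_{\mathfrak p}$ with an isomorphism of line bundles;
2. for every $U\ne0$ there is a homomorphism $\gamma_U:L_{\mathfrak pU}\to L_U^{\mathcal N}$ with $\gamma_U(\lambda_{\mathfrak pU}(\mathfrak pu))=\eta_U(\lambda_U(u))$ for all $u\in U$.

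**Definition 2.1.** A triple $(\mathcal M,f,\beta)$ satisfying (F1)–(F3) is a *Drinfeld structure* on $C$. A *fern of rank $r$ and level $N$* is a $V$-fern with a Drinfeld structure.

Away from the zeros of $N$, condition (F3) is empty. By (F1), a Drinfeld structure has no non-trivial automorphisms.

**Remark 2.2.** Given (F1), the conditions (F2), (F3)(1) and (F3)(2) are closed. Each says that a tuple of functions is a multiple of a given nowhere vanishing tuple, or that it is zero when $\mathfrak pU=0$. In (F3)(1) both tuples are nowhere vanishing, so the multiplier is automatically a unit. In particular, over a local domain these conditions hold once they hold at the generic point. The maps $\alpha_U$ and $\gamma_U$ are unique.

**Proposition 2.3.** *Smooth ferns of level $N$ with $\theta\ne\infty$ are classified by $M^r_N$. They satisfy (F3)(1) and (F3)(2) on the whole base, for all $\mathfrak p\mid N$.*

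*Proof.* Here $P=C=\overline L_V$. A triple satisfying (F1) is equivalent to the Drinfeld module $\varphi_t=\beta_V^{-1}f_V$ of rank $r$, and (F2) says that $\lambda_V$ is $A$-linear. Then $\varphi_N$ has $q^{kr}$ distinct roots on each fibre. So $N(\theta)$ is invertible and $\lambda_V$ is a level structure. Finally, $\varphi_{\mathfrak p}$ and $\eta_V$ have the same divisor. ∎

### 2.2. The conditions in a frame

Put $\pi(i)=\ell(V_i+tV_i)$, with $\pi(0)=0$, and $\alpha_i=\alpha_{V_i}$. The function $\pi$ is non-decreasing. Near $s$ it suffices to impose (F2) for $U=V_i$, where it reads
$$\alpha_iT_{i,\pi(i)}=\beta_i,\tag{2.2}$$
$$\alpha_i\lambda_{\pi(i)}(tv)=f_i(\lambda_i(v))\qquad(v\in V_i).\tag{2.3}$$
For $i\ge2$ these imply
$$\alpha_iT_{\pi(i-1),\pi(i)}=\alpha_{i-1}T_{i-1}^{q^{d_{i-1}}}.\tag{2.4}$$
Indeed, by (1.3) the two sides agree after multiplication by $\lambda_{\pi(i-1)}(v)$ or by $\lambda_{\pi(i-1)}(tv)$, for every $v\in V_{i-1}$. One of these functions is a unit.

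For $1\le i\le c$, equation (2.2) gives $\pi(i)=i$ and $\alpha_i=1$. Thus $V_i$ is an $A$-submodule and $\lambda_i(tv)=f_i(\lambda_i(v))$.

Suppose that $\mathfrak p\mid N$ and that $\mathfrak p(\theta)$ vanishes at $s$. We rescale (1.4) by a unit so that $\eta_c=\varphi_{\mathfrak p}$. With $\kappa(i)=\ell(\mathfrak pV_i)$ and $\gamma_i=\gamma_{V_i}$, we have
$$\gamma_i\lambda_{\kappa(i)}(\mathfrak pv)=\eta_i(\lambda_i(v))\qquad(v\in V_i,\ i<c).\tag{2.5}$$
Let $I$ be the set of $i<c$ for which $V_i[\mathfrak p]\to\operatorname{gr}_i$ is not surjective.

## 3. Ferns of level $N$ over a field

**Proposition 3.1.** *Consider a fern of level $N$ over an algebraically closed field $K$.*

(a) *The module $V_c$ is free of rank $d_c$ over $A/N$. We have $c>1$ if and only if $\theta$ is a zero of $N$.*

(b) *There are $v_1,\dots,v_{r-d_c}\in V$ such that*
$$\mathcal B^+=\{t^jv_l:0\le j<k\}$$
*induces bases of the $\operatorname{gr}_i$ with $i>c$. Call the elements $t^{k-1}v_l$ final. There are exactly $d_i-d_{i-1}$ final elements $b$ of tier $i$, and they satisfy $tb\in V_i$. Tier $i$ contains a non-final element $b$ if and only if $\alpha_i\ne0$, and then $\ell(tb)=\pi(i)>\max(i,\pi(i-1))$.*

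(c) *Suppose that $\mathfrak p(\theta)=0$ and that $\mathfrak p^\nu$ exactly divides $N$, with $\nu\ge1$. For $i\in I$ we have $\gamma_i\neq0$ and $0<\kappa(i)<i$, and $\kappa$ is strictly increasing on $I$. The module $W=V_{c-1}$ has an $A/\mathfrak p^\nu$-basis $w_1,\dots,w_h$ such that*
$$\mathcal B^-=\{\mathfrak p^jw_l:0\le j<\nu\}$$
*induces $A/\mathfrak p$-bases of the $\operatorname{gr}_i$ with $i<c$. If $b\in\mathcal B^-$ has tier $i$ and $\mathfrak pb\ne0$, then $i\in I$ and $\ell(\mathfrak pb)=\kappa(i)$.*

(d) *The integers $c$ and $d_i$ depend only on the flag and on the image point in $\mathbb P_N$.*

*Proof.* We first show that $\dim V_c\le kd_c$. We may assume $c>0$. The core is then a Drinfeld module $\psi$ of rank $d_c$. Let $N'$ be the largest monic divisor of $N$ with $N'(\theta)\ne0$. By the definition of $\mathbb P_N$ it is non-constant.

For $i<c$ we have $f_i=\theta z$, so $t$ acts on $\operatorname{gr}_i\subset K$ by $\theta$. Hence $W=V_{c-1}=\ker\lambda_c$ has no $N'$-torsion, and $V_c[N']$ injects into $\psi[N']$. If $N=N'$, this gives $c=1$ and the inequality. If $N=\mathfrak p^\nu N'$, comparing degrees in (F3)(1) gives $|V_c[\mathfrak p]|=|A/\mathfrak p|^{d_c}$. In both cases $V_c$ is generated by $d_c$ elements, which proves the inequality.

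Now let $i>c$, so that $\beta_i=0$. If $\alpha_i\ne0$, then (2.2) and (2.4) give $\pi(i)>\max(i,\pi(i-1))$. So $t$ induces a non-zero map $\bar t:\operatorname{gr}_i\to\operatorname{gr}_{\pi(i)}$. If $\alpha_i=0$, put $\bar t=0$ on $\operatorname{gr}_i$. This defines an operator on $\bigoplus_{i>c}\operatorname{gr}_i$. Its non-zero components have distinct targets, so its kernel and image are graded.

We have $\bar t^k=0$. Otherwise some $v,tv,\dots,t^kv$ would have strictly increasing tiers, contradicting $Nv=0$. By (2.3), the map $\lambda_i$ sends $\ker(\bar t|\operatorname{gr}_i)$ injectively to roots of the non-zero polynomial
$$f_i=\sum_{d_{i-1}\le j\le d_i}g_jz^{q^j}.$$
So this kernel has dimension at most $d_i-d_{i-1}$. Therefore
$$kr=\dim V\le\dim V_c+k\dim\ker\bar t\le kd_c+k(r-d_c).$$
All these inequalities must be equalities. In particular $V_c$ is free of rank $d_c$, and all Jordan blocks of $\bar t$ have size $k$. Lifting a homogeneous basis of a complement of the image of $\bar t$ gives the $v_l$ in (b). The relation $Nv_l=0$ gives $tb\in V_{\ell(b)}$ for final $b$.

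Suppose $N=\mathfrak p^\nu N'$, and let $h\ge1$ be the height of $\psi$. The order of vanishing at $0$ in (F3)(1) gives $|W[\mathfrak p]|=|A/\mathfrak p|^h$. This completes (a). Moreover $V_c[\mathfrak p^\nu]/W$ injects into $\psi[\mathfrak p^\nu](K)\cong(A/\mathfrak p^\nu)^{d_c-h}$. Counting elements shows that $W$ is free of rank $h$ over $A/\mathfrak p^\nu$.

For $i<c$, the prime $\mathfrak p$ kills $\operatorname{gr}_i$, so $\kappa(i)<i$. The roots of $\eta_i$ form the set $\lambda_i(V_i[\mathfrak p])$. For $i\in I$, equation (2.5) therefore gives $\gamma_i\ne0$, $\kappa(i)>0$ and $\mathfrak pV_{i-1}\subset V_{\kappa(i)-1}$. So $\kappa$ is strictly increasing on $I$, and $\mathfrak p$ induces a map $\operatorname{gr}_i\to\operatorname{gr}_{\kappa(i)}$ whose kernel is the image of $V_i[\mathfrak p]$.

Extend these maps by zero for $i\notin I$. We obtain an operator on an $A/\mathfrak p$-space of dimension $\nu h$, whose kernel has dimension $h$ and whose $\nu$-th power is zero. All its Jordan blocks have size $\nu$, and (c) follows as before.

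For (d), note that $c$, when positive, is the least tier of a non-zero element of $V[N']$. For $i\ge c$, the largest $A$-submodule of $V_i$ is
$$V_c\oplus\bigoplus_{\ell(t^{k-1}v_l)\le i}Av_l.$$
Indeed, if $v$ has a non-zero component in $Av_l$, then $t^{k-1}v_l$ occurs in some $t^jv$. This submodule has dimension $kd_i$. ∎

## 4. Local equations

Call $x\in B_V\times\mathbb P_N$ *admissible* if its fern has a Drinfeld structure over some algebraically closed extension of the residue field.

**Proposition 4.1.** *An admissible point $x$ has an open neighbourhood $\mathcal U$, with a closed subscheme $Z\subset\mathcal U$ and a Drinfeld structure over $Z$, such that:*

(a) *$Z$ contains $B^r_N\cap\mathcal U$.*

(b) *Given $S\to\mathcal U$, a Drinfeld structure over $S$, and a point $s$ mapping to $x$, a neighbourhood of $s$ maps to $Z$. On this neighbourhood the structure is the pullback of the one over $Z$.*

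*Proof.* Choose a frame at $x$ and use Proposition 3.1. Take the final elements of $\mathcal B^+$, together with $d_c$ elements of tier $c$ that are independent in $\operatorname{gr}_c$. The latter exist because $V_c[N']$ injects into $\operatorname{gr}_c$. Each of these $r$ elements $b$ satisfies $tb\in V_i$ for $i=\ell(b)$. Consider the equations
$$f_i(\lambda_i(b))=\beta_i\lambda_i(tb),\tag{4.1}$$
with $f,\beta$ as in (2.1). They form a linear system in $g_1,\dots,g_r$. At $x$ its matrix is block triangular. The diagonal blocks are the Moore matrices
$$\bigl(\lambda_i(b)^{q^j}\bigr)_{\ell(b)=i,\ d_{i-1}<j\le d_i},$$
which are invertible. So the system has a unique solution on a neighbourhood $\mathcal U$ of $x$.

By (2.2) and (2.3), every Drinfeld structure of the form (2.1) satisfies (4.1). Since $x$ is admissible, our solution therefore satisfies (F1) after shrinking $\mathcal U$. We also arrange that $\mathcal U$ avoids $\infty$ and the zeros of $N$, except possibly the image of $x$.

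Define $Z$ by (F2), and also by (F3)(1) and (F3)(2) if $x$ lies over a prime $\mathfrak p\mid N$. Then (b) follows from Proposition 3.1(d) and the uniqueness of the solution.

Over the preimage of $\mathcal U$ in $M^r_N$ all $T_i$ are invertible. So the universal Drinfeld structure can be written in the form (2.1) with the same $e_i$. It satisfies (4.1), and hence equals our solution. Now (a) follows from Proposition 2.3. ∎

## 5. The local structure

### 5.1. Towers

A *tower* is an affine scheme obtained from an affine space in finitely many steps. Each step adjoins variables $x_1,\dots,x_n$, with $n\geq1$, and one relation
$$x_1\cdots x_n=\text{a monomial in the earlier variables}.$$
Equations of this shape occur in Nakajima's classification of toric complete intersections [Na].

**Lemma 5.1.** *A tower is a normal toric variety and a complete intersection. Its torus is the locus where all variables are invertible. It is flat over the initial affine space, with geometrically reduced fibres.*

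*Proof.* Each step is a base change of the product map $\mathbb A^n\to\mathbb A^1$. This map is flat with geometrically reduced fibres, and over $\mathbb G_m$ it is a product with $\mathbb G_m^{n-1}$. Everything except normality follows by induction.

A point of codimension one either lies over the generic point of the previous stage, or is generic in the fibre over a point of codimension one. The last step is smooth at such a point. Normality follows by induction from Serre's criterion. ∎

### 5.2. The tower of an admissible point

Keep $x$ and $Z$ from Proposition 4.1, shrinking $\mathcal U$ when necessary. Let $\widetilde Z\cong Z\times\mathbb G_m^m$ be the bundle of frames. For each $i>c$, select the relation
$$\text{(2.2) if }\pi(i-1)=i-1,\qquad\text{(2.4) otherwise.}\tag{5.1}$$

If $c>1$, put $n_l=|V_l[\mathfrak p]|$, and put $\delta_i=\gamma_i^{-1}$ for $i\in I$. Let $i'$ denote the successor of $i$ in $I$, when it exists. We claim that on $\widetilde Z$, for $i\in I$,
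$$\begin{aligned}\delta_iT_{\kappa(i),\kappa(i')}&=\delta_{i'}\prod_{i\le l<i'}T_l^{n_l}&&\text{if $i'$ exists and }\kappa(i')\le i,\\ \delta_iT_{\kappa(i),i}&=\prod_{i\le l<c}T_l^{n_l-1}&&\text{otherwise.}\end{aligned}\tag{5.2}$$
Choose $v\in V_i$ for which $\eta_i(\lambda_i(v))$ is a unit. The first relation follows by computing $\lambda_{\kappa(i')}(\mathfrak pv)$ from (2.5) for $i$ and for $i'$, using (1.3).

For the second, multiply the coefficient of $z^a$ in the identity $\mathfrak p(f_c)=\eta_c$ by $T_{ic}^{a-1}$. This operation respects sums and composites of additive polynomials. By the monomial identity in (1.3), it gives
$$\mathfrak p(f_i)=\Bigl(\prod_{i\le l<c}T_l^{n_l-1}\Bigr)\eta_i.$$
Evaluate at $\lambda_i(v)$. The left side becomes $\lambda_i(\mathfrak pv)$, and (2.5) gives the claim.

Let $\mathcal T$ be the affine scheme with variables
$$T_1,\dots,T_{m-1},\qquad\alpha_i\ (i>c),\qquad\delta_i\ (i\in I),\qquad\beta_1\ \text{(only if $c=0$)}$$
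and relations (5.1) and (5.2). Here $I=\varnothing$ if $c\le1$. We have constructed a morphism $\widetilde Z\to\mathcal T$.

**Lemma 5.2.** *The scheme $\mathcal T$ is a tower, with $\beta_1$ among its initial variables if $c=0$. On $\mathcal T$, equation (2.2) holds for all $i>c$, and*
$$\delta_iT_{\kappa(i),c}=\prod_{i\le l<c}T_l^{n_l}\qquad(i\in I).\tag{5.3}$$

*Proof.* The left side of the $i$-th relation in (5.1) is the product of $\alpha_i$ and the $T_l$ with $\max(i,\pi(i-1))\le l<\pi(i)$. These sets of variables are disjoint. The right side involves only $\beta_1$, $\alpha_{i-1}$ and the $T_l$ with $c\le l<i$.

The left sides in (5.2) likewise involve disjoint sets of variables. The $i$-th one involves only $\delta_i$ and some $T_l$ with $l<i$. Its right side involves only $\delta_{i'}$ and the $T_l$ with $i\le l<c$.

So we may start with the variables that occur on no left side, then impose (5.1) in increasing order and (5.2) in decreasing order. The two identities follow by induction on the dense torus. ∎

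### 5.3. Smoothness over the tower

We use two results of Drinfeld. Let $K$ be algebraically closed.

**(D1)** [Dr, Proposition 5.2]. Let $\varphi_t$ be an additive polynomial whose coefficient of $z^{q^d}$ is a unit, with $d\ge1$, and whose higher coefficients are nilpotent. There is a unique additive polynomial $z+\cdots$ with nilpotent higher coefficients that conjugates $\varphi_t$ to a polynomial of degree $q^d$.

**(D2)** [Dr, Propositions 4.3, 4.5, 5.4 and its corollary]. Let $\psi$ be a Drinfeld module on $\mathbb G_{a,K}$ with a Drinfeld level $N$ structure $\lambda$. Its deformations on $\mathbb G_a$, with $\theta$ allowed to vary, form a smooth formal $K$-scheme $\mathcal D$. If $N(\theta)\ne0$, then $\theta$ is part of a coordinate system on $\mathcal D$. If $\ker\lambda$ has an $A/\mathfrak p^\nu$-basis $w_1,\dots,w_h$, then the $\lambda(w_l)$ are part of a coordinate system.

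Drinfeld proves (D2) at closed points of the moduli space. The general case follows because the smooth locus of a morphism is open.

**Theorem 5.3.** *The morphism $\widetilde Z\to\mathcal T$ is smooth at all points over $x$. If $c=1$, so is $\widetilde Z\to\mathcal T\times\mathbb P_N$. Moreover $Z=B^r_N$ near $x$.*

*Proof.* Fix a $K$-point of $\widetilde Z$ over $x$. Let $\widehat Z$ and $\widehat{\mathcal T}$ be the corresponding completions of $\widetilde Z_K$ and $\mathcal T_K$. We regard them as functors on Artin local $K$-algebras with residue field $K$. Write $y_b=\lambda_{\ell(b)}(b)$, and put $\mathcal B^-=\varnothing$ if $c\le1$.

*Step 1: an ambient space.* Let $\mathcal A$ classify the following data, lifting their values at our point:

- a point of $\widehat{\mathcal T}$;
- elements $g_1,\dots,g_r$, and elements $y_b$ for $b\in\mathcal B^+\cup\mathcal B^-$;
- if $c>0$, an element $g_0=\theta$ and a Drinfeld level structure $\lambda_c$ on $V_c$ for $\varphi_t=f_c$.

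The polynomials $f_i$ are defined by (1.2) and (2.1).

If $c>0$, the coefficients of $f_c$ beyond degree $q^{d_c}$ are divisible by $T_c$, so (D1) applies. Replace $g_0,\dots,g_{d_c}$ by the coefficients of the conjugated polynomial. This substitution is the identity over the closed point of $\widehat{\mathcal T}$, so it is a change of coordinates. Thus $\mathcal A$ is the product of $\widehat{\mathcal T}$, of $\mathcal D$, and of a formal affine space with coordinates $y_b$ and $g_j$ for $j>d_c$. For $c=0$ the factor $\mathcal D$ is absent.

For $i>c$, define $\lambda_i$ on $\mathcal A$ from $\lambda_c$ and the $y_b$ with $b\in\mathcal B^+$, using (1.1). For $i<c$, define $\lambda_i$ by (1.1) and
$$\lambda_{\ell(b)}(t^ab)=f_{\ell(b)}^{\circ a}(y_b)\qquad(b\in\mathcal B^-,\ 0\le a<\deg\mathfrak p).$$
If $c>1$, the level structure gives a factorization
$$\varphi_{\mathfrak p}(z)=\omega(z)\prod_{w\in W[\mathfrak p]}(z-\lambda_c(w))\tag{5.4}$$
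with a unique polynomial $\omega$. For $i<c$ put $\eta_i(z)=\omega(T_{ic}z)\,\eta_i^{W[\mathfrak p]}(z)$, using (1.4).

Let $\mathcal A'\subset\mathcal A$ be defined by the following equations, where $i=\ell(b)$:
$$f_i(y_b)=\alpha_i\lambda_{\pi(i)}(tb)\qquad(b\in\mathcal B^+),\tag{E1}$$
$$\lambda_c(w_l)=T_{\ell(w_l),c}\,y_{w_l}\qquad(1\le l\le h),\tag{E2}$$
$$y_{\mathfrak pb}=\delta_i\eta_i(y_b)\qquad(b\in\mathcal B^-,\ \mathfrak pb\ne0).\tag{E3}$$

On $\widehat Z$, for $c>0$, the map $\lambda_c$ is a Drinfeld level structure. At primes dividing $N'$ this follows from étaleness and Proposition 3.1(a). At $\mathfrak p$ it follows from (F3)(1), since the factors of $\eta_c$ indexed by $w\notin V_c$ are invertible polynomials. By (1.4), the two definitions of $\eta_i$ agree on $\widehat Z$. So we have a morphism $\widehat Z\to\mathcal A'$.

*Step 2: $\mathcal A'$ is formally smooth over $\widehat{\mathcal T}$.* We apply the Jacobian criterion on the fibre over the closed point of $\widehat{\mathcal T}$. There all $T_i$ vanish, and we solve the equations in the following order.

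First, (E2) determines the coordinates $\lambda_c(w_l)$ of $\mathcal D$.

Next take $i=c+1,\dots,m$ in turn. For a non-final $b$ with $\ell(tb)=i$, equation (E1) reads
$$\alpha_{\ell(b)}y_{tb}=f_{\ell(b)}(y_b),\qquad\alpha_{\ell(b)}\ne0.$$
It determines $y_{tb}$ from variables of lower tier. For the final elements $b$ of tier $i$, the right side of (E1) is $\beta_i\lambda_i(tb)=0$. These equations read
$$\sum_{d_{i-1}\le j\le d_i}g_jy_b^{q^j}=0.$$
They determine the $g_j$ with $d_{i-1}<j\le d_i$, through an invertible Moore matrix.

Finally, on our fibre $\eta_i$ depends only on $\mathcal D$ and on the $y_b$ of tier at least $i$. Since $\ell(\mathfrak pb)<\ell(b)$, equation (E3) determines the $y_{\mathfrak pb}$ in order of decreasing tier.

The Jacobian with respect to these variables is thus block triangular and invertible. Hence $\mathcal A'=\operatorname{Spf}R$, where $R$ is a power series ring over $\mathcal O(\widehat{\mathcal T})$. If $c=1$, we have not solved for $\theta$, so it remains a coordinate. By Lemma 5.1 and excellence, $R$ is a normal domain in which the $T_i$ and $\beta_1$ are non-zero.

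*Step 3: the data over $R$ define a fern.* The only part of (1.1) left to check is that, for $c>1$, the map $\lambda'=T_{c-1}\lambda_{c-1}$ equals $\lambda_c|_W$. They agree on the $w_l$ by (E2). For $b\in\mathcal B^-$ and $a<\deg\mathfrak p$, both satisfy $\lambda(t^ab)=f_c^{\circ a}(\lambda(b))$. For $\mathfrak pb\neq0$, equations (E3), (5.3) and (1.3) give
$$\lambda'(\mathfrak pb)=\omega(\lambda'(b))\prod_{w\in W[\mathfrak p]}\bigl(\lambda'(b)-\lambda'(w)\bigr).$$
By (5.4), the map $\lambda_c$ satisfies the same equation. The product has at least two factors, all in the maximal ideal $\mathfrak m$. So the ideal $J$ generated by the values of $\lambda'-\lambda_c|_W$ satisfies $J=\mathfrak mJ$. Hence $J=0$.

*Step 4: the remaining equations.* We now have a fern over $R$ with a triple satisfying (F1). Over the fraction field, $\beta_m^{-1}f_m$ is a Drinfeld module of rank $r$, and $\lambda_m$ is injective. The identity
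$$\beta_m^{-1}f_m(\lambda_m(v))=\lambda_m(tv)$$
holds on $V_c$ because $\lambda_c$ is $A$-linear. It holds on $\mathcal B^+$ by (E1), (2.2) and (1.3). So the generic point of $\operatorname{Spec}R$ comes from $M^r_N$. By Proposition 2.3 and Remark 2.2, our triple is a Drinfeld structure over $R$.

Proposition 4.1(b) now gives a morphism $\mathcal A'\to\widehat Z$. It is inverse to the morphism of Step 1. Indeed, both preserve $\theta$, the framed fern and the $g_j$, and in the domain $R$ the $\alpha_i$ and $\delta_i$ are determined by (2.2) and (5.3). This proves the smoothness assertions.

The map $\mathcal O_{Z,x}\to R$ is faithfully flat, hence injective. The ideal of $B^r_N$ vanishes in $R$, because the generic point comes from $M^r_N$. So $Z\subset B^r_N$ near $x$, and Proposition 4.1(a) gives equality. ∎

## 6. The moduli space of ferns of level $N$

**Lemma 6.1.** *Every point of $B^r_N$ is admissible.*

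*Proof.* For generic points this is Proposition 2.3. Any other point is the image of the closed point of a discrete valuation ring whose generic point lifts to $M^r_N$. Choose a frame over this ring, and write the generic Drinfeld module on $L_V$ as $\varphi_t=\sum a_jz^{q^j}$. The absolute values of the non-zero roots of $\varphi_N$ are the numbers $\rho_i=|T_{im}|$, with $\rho_1<\dots<\rho_m=1$.

Let $\|\cdot\|_\rho$ be the Gauss norm of radius $\rho$, and put
$$\Phi(\rho)=\max\bigl(\rho,\|\varphi_t\|_\rho\bigr).$$
In logarithmic coordinates, $\Phi$ is convex and piecewise affine with slopes in $\{1,q,\dots,q^r\}$. We claim that each break point $\rho$ is one of the $\rho_i$.

Suppose first that $\Phi(\rho)>\rho$. For $\rho'$ near $\rho$, the norms $\|\varphi_t^{\circ j}\|_{\rho'}=\Phi^{\circ j}(\rho')$ increase strictly with $j$. So $\|\varphi_N\|_{\rho'}=\Phi^{\circ k}(\rho')$. By convexity this function also breaks at $\rho$. Hence $\varphi_N$ has a root of absolute value $\rho$.

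Suppose next that $\Phi(\rho)=\rho$. Extend the field and rescale so that $\rho=1$. Then $\varphi$ is integral, and its reduction has positive rank. Some prime factor of $N$ is invertible in the residue field, so the reduction has a non-zero $N$-torsion point. Again $\varphi_N$ has a root of absolute value $\rho$. This proves the claim.

Let $e_i=q^{d_i}$ be the slope on $[\rho_i,\rho_{i+1}]$, where $\rho_{m+1}=\infty$. Choose $s_m$ in the fraction field with $|s_m|=\Phi(1)$. Define sections of $\mathcal O(e_\bullet)$ on the generic fibre by $f_m=\varphi_t/s_m$ and $\beta_m=1/s_m$. By (1.3),
$$f_i(z)=\varphi_t(T_{im}z)/s_i,\qquad\beta_i=T_{im}/s_i,\qquad\text{where }s_i=s_{i+1}T_i^{e_i}.$$
We have $|s_i|=\Phi(\rho_i)$, so all $f_i$ and $\beta_i$ are integral. Each $g_j$ is a coefficient of some $f_i$, so $f$ and $\beta$ extend over the valuation ring.

The term that dominates on $[\rho_i,\rho_{i+1}]$ shows that $g_{d_i}$ is a unit if $d_i>0$. The interval $(0,\rho_1]$ shows that $g_0$ or $\beta_1$ is a unit. Thus (F1) holds. Conditions (F2) and (F3) follow from Proposition 2.3 and Remark 2.2. ∎

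**Theorem 6.2 (Main Theorem).** *A $V$-fern over a $\mathbb P_N$-scheme $S$ admits a Drinfeld structure if and only if $S\to B_V\times\mathbb P_N$ factors through $B^r_N$. The structure is then unique up to unique isomorphism. Thus $B^r_N$ represents the functor of ferns of rank $r$ and level $N$.*

*The scheme $B^r_N$ is projective and flat over $\mathbb P_N$, normal, and a local complete intersection, with reduced fibre over $\infty$. The morphism $M^r_N\to B^r_N$ is a toroidal open embedding over $\mathbb F_q$.*

*Proof.* If a Drinfeld structure exists over $S$, every point of $S$ has admissible image. Proposition 4.1(b) and Theorem 5.3 show that $S$ maps to $B^r_N$ and that the structure is locally unique. As there are no automorphisms, it is globally unique. Conversely, by Lemma 6.1 and Proposition 4.1(a), Drinfeld structures exist locally on $B^r_N$. They glue by uniqueness.

By Proposition 2.3, $M^r_N$ is the open subscheme where the fern is smooth and $\theta\ne\infty$. In $\widetilde Z$ this is the locus where the $T_i$ and $\beta_1$ are invertible, which is the preimage of the torus of $\mathcal T$.

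Projectivity holds by construction. Flatness holds because $B^r_N$ is reduced and its components dominate $\mathbb P_N$. Normality, the complete intersection property and reducedness of the fibre $\beta_1=0$ are local for the smooth topology. They follow from Theorem 5.3 and Lemmas 5.1 and 5.2.

A change of frame multiplies each variable of $\mathcal T$ by a character of $\mathbb G_m^m$. So the toric log structure pulled back to $\widetilde Z$ descends to $Z$, and it is log smooth near $x$ by Theorem 5.3. By [Ka, Theorem 3.5], the pair $(B^r_N,M^r_N)$ is étale locally smooth over a toric variety with its torus. ∎

## 7. Singularities and other compactifications

**Theorem 7.1.** *If $k=1$, or $r\le2$, or $(q,k,r)=(2,2,3)$, then $B^r_N$ is smooth over $\operatorname{Spec}A[1/N]$. In all other cases, every geometric fibre over $\operatorname{Spec}A[1/N]$ is singular.*

*Proof.* Here $c=1$. By Theorem 5.3, smoothness at $x$ is equivalent to smoothness of $\mathcal T$ at the corresponding point. A relation with only one vanishing variable on its left side can be solved for that variable.

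If $\alpha_i(x)=0$, all elements of $\mathcal B^+$ of tier $i$ are final. Then $\pi(i)=\max(i,\pi(i-1))$, and the left side of the $i$-th relation is $\alpha_i$. If $\alpha_i(x)\ne0$, there is more than one vanishing variable exactly when some $j$ satisfies
$$\max(i,\pi(i-1))<j<\pi(i).$$
Such a $j$ is not a value of $\pi$, so it is the tier of a generator $v_l$. Tier $i$ contains a non-final element belonging to another generator. This requires $k\ge2$ and $r\ge3$, which proves smoothness for $k=1$ and for $r\le2$.

Now let $k\ge2$ and $r\ge3$, and put $Q=q^{r-2}$. Over any geometric point of $\operatorname{Spec}A[1/N]$, choose a core of rank $r-2$ with a level structure on $V_1$. Write $V=V_1\oplus Av\oplus Av'$, and assign the tiers $2,\dots,2k+1$ in the order
$$v,\ tv,\ \dots,\ t^{k-2}v,\ \ v',\ \ t^{k-1}v,\ \ tv',\ \dots,\ t^{k-1}v'.$$
Put $y_b=1$ for these elements. Let $d_i$ increase by one at $t^{k-1}v$ and at $t^{k-1}v'$, and put $g_{r-1}=-g_{r-2}$ and $g_r=g_{r-2}$. Then (2.2) and (2.3) hold with $\alpha_i=f_i(1)$ for $i\ge2$. So this is a fern of level $N$.

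The relations for $2\le i\le k$ give
$$T_kT_{k+1}=(\text{unit})\cdot T_1^{(Q-1)Q^{k-2}},$$
and every other relation eliminates one variable. This point is singular unless $Q=2$ and $k=2$.

For $(q,k,r)=(2,2,3)$, a tier $j$ as above occurs only for the order $v,v',tv,tv'$. The equation just found is then smooth. ∎

The group $\mathrm{GL}_r(A/N)$ acts on $B^r_N$. For a non-constant divisor $N_1$ of $N$, contraction to $V[N_1]$ gives a morphism $B^r_N\to B^r_{N_1}$ over $\mathbb P_{N_1}$. Both facts follow from the definition as a closure.

**Proposition 7.2.**

(a) *The generic fibre of $B^r_N$ dominates the Satake compactification.*

(b) *Over $A[1/N]$, the scheme $B^r_N$ is isomorphic to the scheme $\overline M$ underlying the moduli space of all log Drinfeld modules of rank $r$ and level $N$ of [FKS].*

*Proof.* (a) The Satake compactification is normal and proper, and its universal family is weakly separating [Pi2, §4]. So it is the normalization, in the function field of $M^r_N$, of the weighted projective space of coefficients of $\varphi_t$. The core maps the normal generic fibre of $B^r_N$ to that space, and hence to its normalization.

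(b) We use [FKS, Theorems 1.3.5–1.3.7]. The scheme $\overline M$ is normal and contains $M^r_N$ as a dense open subscheme. For a normal $A[1/N]$-scheme $S$, a map from a dense open subscheme to $M^r_N$ extends to $S\to\overline M$ exactly when two conditions hold. The Drinfeld module must extend to a generalized Drinfeld module, and the poles of its torsion points must be locally totally ordered by divisibility.

On $B^r_N$ the core is such an extension, and a torsion point of tier $i$ has pole $T_{1i}$. This gives $B^r_N\to\overline M$. On $\overline M$ the inverses of the non-zero torsion points are integral, hence regular, because $N$ is invertible. They are locally totally ordered by divisibility, so they define a morphism $\overline M\to B_V$, and thus $\overline M\to B^r_N$. The two morphisms are the identity on $M^r_N$, so they are mutually inverse. ∎

## 8. Other coefficient rings

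In this section $A$ is the ring of functions on a smooth projective geometrically irreducible curve over $\mathbb F_q$ that are regular outside a closed point $\infty$. Let $F$ be its fraction field, $N$ a non-zero proper ideal, and $V=(N^{-1}/A)^r$. Let $M^r_{A,N}$ be the Drinfeld modular variety over $F$.

**Theorem 8.1.** *Suppose that $A\not\cong\mathbb F_q[t]$ and $r\ge3$. There is no normal closed subscheme $Y\subset B_V\times\operatorname{Spec}F$ for which the natural morphism identifies $M^r_{A,N}$ with a dense open subscheme of $Y$.*

*Proof.* We find a boundary divisor along which the ratios of torsion points cannot produce a uniformizer.

*Step 1: a lattice.* Put $d=1$ if $\operatorname{Pic}A\ne0$, and $d=2$ otherwise. Let $\psi$ be the universal Drinfeld module over the function field $K_0$ of $M^{r-d}_{A,N}$, in a coordinate with $1\in\psi[N]$. Let $K_1$ be the completion of $K_0(\xi_1,\dots,\xi_d)$ for the total degree, with valuation ring $O$.

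We construct a lattice $\Lambda'\subset\bigoplus_i\psi_A(\xi_i)$ of rank $d$, a field $K_0'\subset O\cap K_0(\Lambda')$, and elements $\xi,u\in K_0(\Lambda')$ with $1<|\xi|^2\le|u|$. They will have the property that every non-zero element of $\psi[N]\oplus\Lambda'$ lies in the closed subgroup
$$G=K_0'^{\times}\,u^{\mathbb Z}\,(1+\xi^{-2}O)\subset K_1^\times.$$

If $d=1$, choose a non-principal ideal $\mathfrak b$. Let $\psi_{\mathfrak b}$ generate the left ideal of additive polynomials generated by the $\psi_b$ with $b\in\mathfrak b$. Put
$$\Lambda'=\{\psi_b(\xi_1):b\in\mathfrak b\},\qquad\xi=\psi_{\mathfrak b}(\xi_1),\qquad u=\xi^q,\qquad K_0'=K_0.$$
For $b\ne0$, the element $\psi_b(\xi_1)$ is an additive polynomial in $\xi$ of degree $q^j$, where $j=(r-1)\dim(\mathfrak b/Ab)\ge2$. Since $q^j-q^{j-1}\ge2$, the property holds.

If $d=2$, the point $\infty$ has degree one. Choose a non-constant $a\in A$ of minimal degree. Since $A\ne\mathbb F_q[a]$, this degree is at least $2$, so there is $b\notin\mathbb F_q+aA$. Put
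$$\Lambda'=\{\psi_{a_1}(\xi_1)+\psi_{a_2}(\xi_2):a_2\equiv ba_1\bmod a\}.$$
Let $u_i=\psi_a(\xi_i)$, of degree $q^D$, and put $u=u_1$ and $K_0'=K_0(u_2/u_1)$. Write $\psi_b=\sigma\psi_a+\varrho$ with $\deg\varrho<q^D$, and put
$$\xi=\xi_1+\varrho(\xi_2)=\bigl(\xi_1+\psi_b(\xi_2)\bigr)-\sigma(u_2).$$
Its degree lies between $1$ and $q^{D-1}$.

By the choice of $a$ and $b$, the elements of $\Lambda'$ of degree at most $q^D$ form $\mathbb F_qu_1+\mathbb F_qu_2$. An element of degree $q^j$ with $j>D$ is a $K_0$-linear combination of $u_1^{q^{j-D}}$ and $u_2^{q^{j-D}}$, up to terms of degree at most $q^{j-1}$. Since $q^j-q^{j-1}\ge q^D$, the property holds again.

*Step 2: a boundary divisor.* Let $\Lambda=N\Lambda'$, with exponential function $e_\Lambda$. Tate uniformization [Dr, Proposition 7.2] gives a Drinfeld module $\varphi$ of rank $r$ over $K_1$ with
$$\varphi[N]=e_\Lambda(\psi[N]\oplus\Lambda').$$
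By the product formula for $e_\Lambda$, all non-zero points of $\varphi[N]$ lie in $G$.

Suppose $Y$ exists. Choose a level structure on $\varphi$, and let $y$ be the image of the closed point of $\operatorname{Spec}O\to Y$. Its fern is singular, so $y\notin M^r_{A,N}$.

The residue field of $y$ contains the ratios of non-zero points of $\psi[N]$. These generate a field of transcendence degree $r-d-1$ over $F$, because the map from $M^{r-d}_{A,N}$ to the space of smooth ferns is finite. Indeed, that map is affine. It is proper because a stable Drinfeld module whose non-zero $N$-torsion points all have the same absolute value has good reduction.

If $d=2$, all non-zero elements of $\Lambda$ are larger than $u_1$ and $u_2$. So $e_\Lambda(u_2)/e_\Lambda(u_1)$ has the same residue as $u_2/u_1$, which is transcendental over $K_0$. In both cases $y$ has codimension one. Thus $\mathcal O_{Y,y}$ is a discrete valuation ring. Its completion $R$ embeds in $O$. Let $K\subset K_1$ be the fraction field of $R$.

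*Step 3: descent.* Put $\varepsilon=e_\Lambda(1)$. The module $\varepsilon^{-1}\varphi\varepsilon$ has $1$ as a torsion point, so it and its $N$-torsion points are defined over $K$. By uniqueness, its Tate datum over $K$ is $(\varepsilon^{-1}\psi\varepsilon,\varepsilon^{-1}\Lambda)$.

The absolute Galois group of $K$ acts isometrically on $\varepsilon^{-1}(\psi[N]\oplus\Lambda')\subset K^{\mathrm{sep}}$, and trivially modulo $\varepsilon^{-1}\Lambda$. It also acts trivially modulo torsion. For $d=1$, it acts there by a scalar in $\mathbb F_q^\times$ congruent to $1$ modulo $N$. For $d=2$, it fixes $\varepsilon^{-1}u_1$ and $\varepsilon^{-1}u_2$, which are smaller than all non-zero elements of $\varepsilon^{-1}\Lambda$. Since $\Lambda$ is torsion-free, the action is trivial.

As $1\in\psi[N]$, we get $\varepsilon\in K$. So $K$ contains the coefficients of $\psi$, as well as $\psi[N]$ and $\Lambda'$. Hence $K_0'\subset R$, and $\xi^{-1}$ lies in the maximal ideal of $R$.

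Every ratio of torsion points that lies in $R$ now belongs to the local subring $K_0'+\xi^{-2}R$. Since $Y$ is closed in $B_V\times\operatorname{Spec}F$, the ring $\mathcal O_{Y,y}$ is a localization of the $F$-algebra generated by such ratios. So it lies in this subring, which contains no uniformizer of $R$. This is a contradiction. ∎

The theorem concerns compactifications obtained by imposing conditions on $V$-ferns. It does not exclude moduli problems with additional data.
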